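\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CCI}{\hat{\mathbb{C}}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\udim}{\overline{\dim}_{B}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of Sumi's theorem on $2$-generator\\
postcritically bounded polynomial semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sumi described the postcritically bounded semigroups of two polynomials which
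have disconnected Julia set, as well as their hyperbolic limits. His theorem
covers the fiberwise Julia sets, the open set condition, porosity, Bowen's
formula, a lower bound for the dimension with its equality case, and an upper
bound which is stable under perturbation. We give a short proof of the whole
theorem which assumes no earlier result on semigroups. The dimension theory
comes from one disc with pairwise disjoint preimages, and the equality case
from the monotonicity of integral means.
\end{abstract}

\section{Introduction}

We study semigroups of polynomial maps of the Riemann sphere $\CCI$ under
composition. The subject goes back to Hinkkanen and Martin \cite{HM} and to Gong
and Ren \cite{GR}. Unlike the Julia set of one polynomial, that of a semigroup
can be disconnected even though all finite critical orbits are bounded. Sumi
analyzed this phenomenon in \cite{SI,SII,SIII}, and he studied the parameter
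space for two generators in \cite{S}. Our purpose is to simplify the proof of
the main theorem of the latter paper, \cite[Theorem 1.5]{S}.

Let $\cP$ be the space of polynomials of degree at least two. Two elements are
close when they have the same degree and close coefficients. For
$h=(h_1,h_2)\in\cP^2$, put $d_j=\deg h_j$ and let $G=\langle h_1,h_2\rangle$ be
the semigroup they generate. The {\bf Fatou set} $F(G)$ is the largest open set
on which $G$ is normal, and the {\bf Julia set} is $J(G)=\CCI\setminus F(G)$.
The {\bf postcritical set} $P(G)$ is the closure of the set of critical values
of elements of $G$. Equivalently, it is the smallest closed forward invariant
set containing the critical values of $h_1$ and $h_2$. We put
$P^*(G)=P(G)\setminus\{\infty\}$.

\begin{df}
Following \cite{S}, we consider four subsets of $\cP^2$.
\begin{itemize}
\item $h\in\cB$ if $P^*(G)$ is bounded in $\CC$.
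\item $h\in\cD$ if $J(G)$ is disconnected.
\item $h\in\cH$ if $G$ is {\bf hyperbolic}, that is, $P(G)\subset F(G)$.
\item $h\in\cQ$ if $J(h_1)$ and $J(h_2)$ are one and the same quasicircle.
\end{itemize}
The pair $h$ satisfies the {\bf open set condition} if, for some non-empty open
set $U$, the sets $h_1^{-1}(U)$ and $h_2^{-1}(U)$ are disjoint subsets of $U$. A
compact set is {\bf porous} if, for some $k>0$, every spherical ball of radius
$r<\operatorname{diam}\CCI$ centered on it contains a ball of radius $kr$ which
misses it.
\end{df}

\begin{df}
For a word $u=u_1\cdots u_n$ in the letters $1,2$, put $|u|=n$ and
$h_u=h_{u_n}\circ\cdots\circ h_{u_1}$. The empty word gives the identity. For
$w\in\Sigma=\{1,2\}^{\NN}$, let $w|n=w_1\cdots w_n$, and let $J_w$ be the set
where $\{h_{w|n}\}_n$ is not normal. The {\bf skew product} is
$\tilde h(w,z)=(w_2w_3\cdots,h_{w_1}(z))$, and $J(\tilde h)$ is the closure of
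$\bigcup_w\{w\}\times J_w$.
\end{df}

\begin{df}
For $h\in\cH$ and $t\geq0$, let $p(t)$ be the topological pressure of
$\tilde h|_{J(\tilde h)}$ for the potential $-t\log\|h_{w_1}'(z)\|$, where
$\|\cdot\|$ is the spherical norm. The zero of $p$ is denoted by $\delta_h$. For
$z\notin P(G)$ put
\[
Z_h(z)=\inf\Big\{t\geq0\ \Big|\
\sum_{|u|\geq1}\ \sum_{h_u(y)=z}\|h_u'(y)\|^{-t}<\infty\Big\}.
\]
\end{df}

We write $\dim_H$ and $\udim$ for the Hausdorff and the upper box dimension.

\begin{thm}[Sumi]\label{main}
Let $h\in\cP^2$ and $G=\langle h_1,h_2\rangle$.
\begin{enumerate}
\item\label{s1} If $h\in(\overline{\cD}\cap\cB\cap\cH)\setminus\cQ$, then $h$
satisfies the open set condition.
\item\label{s2} If $h\in\cD\cap\cB$, then $h$ satisfies the open set condition
and $h_1^{-1}(J(G))\cap h_2^{-1}(J(G))=\emptyset$. The sets $J_w$ are connected,
form a partition of $J(G)$, and depend continuously on $w$ in the Hausdorff
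metric.
\item\label{s3} If $h\in\overline{\cD}\cap\cB\cap\cH$, then $J(G)$ is porous and
$\dim_HJ(G)\leq\udim J(G)<2$.
\item\label{s4} If $h\in(\overline{\cD}\cap\cB\cap\cH)\setminus\cQ$, then for
all $z\in\CCI\setminus P(G)$,
\[
1<\frac{\log(d_1+d_2)}{\sum_{j}\frac{d_j}{d_1+d_2}\log d_j}
\leq\dim_HJ(G)=\udim J(G)=\delta_h=Z_h(z).
\]
If the second inequality is an equality, then $h\in\cD$, $d_1=d_2=d\geq3$, and
one affine change of coordinate brings both $h_j$ to the form $a_jz^d$.
\item\label{s5} If $h\in(\overline{\cD}\cap\cB\cap\cH)\setminus\cQ$, then there
is an $\epsilon>0$ such that every $f=(f_1,f_2)$ near $h$ lies in $\cB\cap\cH$
and satisfies, for all $z\in\CCI\setminus P(\langle f_1,f_2\rangle)$,
\[
\dim_HJ(\langle f_1,f_2\rangle)\leq\udim J(\langle f_1,f_2\rangle)
\leq\delta_f=Z_f(z)\leq2-\epsilon .
\]
\end{enumerate}
\end{thm}

\begin{rem}
The proof in \cite{S}, which is the only earlier one we know, rests on results
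from eight other papers. They are replaced as follows.
\begin{itemize}
\item Statements \ref{s1} and \ref{s2} used the structure theory of
\cite{SI,SII,SIII} and results from the theory of interaction cohomology
\cite{Scoh}. We use a two-valued continuous function on $J(G)$, one identity
between capacities, and the Schwarz lemma.
\item Porosity and Bowen's formula were taken from \cite{Spor} and \cite{Sdim}.
The latter depends on delicate estimates for a conformal measure. We observe that
there is a disc whose preimages are pairwise disjoint. Both results then follow
from Koebe's theorems and counting.
\item Statement \ref{s5} used the regularity of $\delta_h$ proved in \cite{SU1}.
We need only that one finite sum stays below $1$.
\item The lower bound and its equality case were taken from \cite{SU2}, where
they are proved with equilibrium states, a formula for Lyapunov exponents, and
Zdunik's theorem \cite{Z}. We compare the means of a subharmonic function on two
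circles.
\end{itemize}
Apart from classical function theory and the basic theory of one polynomial, we
quote two facts. They serve only to recognize the set $\cQ$.
\begin{itemize}
\item[(A)] If a hyperbolic polynomial has exactly two Fatou components, then its
Julia set is a quasicircle \cite[Section VI.2]{CG}.
\item[(B)] The Julia set of a hyperbolic polynomial is the image of that of any
nearby polynomial under a quasiconformal homeomorphism of $\CCI$ (\cite{MSS};
see also \cite[Section 4.1]{Mc}).
\end{itemize}
\end{rem}

\begin{rem}
Several ingredients are borrowed. The chain \eqref{chain}, the open set $U$, the
approximation from $\cD$ and the computation \eqref{cap} all appear in \cite{S},
and capacities are used to order Julia components in \cite{SI}. Fiberwise
Green's functions are studied in \cite{J,Se}. Lemma~\ref{sep} is known from
\cite{Scoh}, and its proof is in the spirit of Hata \cite{H}. The conclusions of
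Lemmas~\ref{trap} and \ref{pressure} are essentially known \cite{SIII,Sdim}. The
second half of Lemma~\ref{dims} is Falconer's argument \cite{F}, and the area
count in Lemma~\ref{wander} is modeled on one for Kleinian groups \cite{B}. The
link between pressure and integral means is familiar for one polynomial
\cite{Ma}, and the end of Proposition~\ref{means} reproves a case of Fatou's
theorem on analytic Julia sets.
\end{rem}

In Section~\ref{proofs} we prove the statements in the order \ref{s2}, \ref{s1},
\ref{s3}, \ref{s5}, \ref{s4}.

\section{Proofs of the main results}\label{proofs}

Throughout, $h\in\cB$, $J=J(G)$ and $P^*=P^*(G)$. Euclidean discs are written
$D(z,r)$, and $C\geq1$ denotes various constants. Fix $R>1$ such that
$|h_j(z)|>2|z|$ for $|z|\geq R$, and such that the same holds for all nearby
pairs. Then $P^*\subset D(0,R)$.

We first recall the fiberwise Green's functions. Since
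$d_j^{-1}\log^+|h_j(z)|-\log^+|z|$ is bounded, the limit
\[
g_w=\lim_{n\to\infty}(\deg h_{w|n})^{-1}\log^+|h_{w|n}|
\]
is uniform in $(w,z)$ and locally uniform in $h$. So $g_w(z)$ is continuous in
$(h,w,z)$, and $d_jg_{jw}=g_w\circ h_j$. Its zero set is
$K_w=\bigcap_nh_{w|n}^{-1}(\overline{D(0,R)})$. All finite critical values lie in
$D(0,R)$, so this is a decreasing intersection of closed Jordan discs. Hence
$K_w$ is a continuum with connected complement, it contains $P^*$, and
$J_w=\partial K_w$ is connected. Also $h_u^{-1}(K_w)=K_{uw}$ and
$h_u^{-1}(J_w)=J_{uw}$.

Off $K_w$ the function $g_w$ is harmonic, and $g_w(z)=\log|z|-c_w+o(1)$ at
$\infty$, where $e^{c_w}$ is the capacity of $K_w$. By the maximum principle,
\begin{equation}\label{mono}
K_w\subset K_{w'}\iff g_w\geq g_{w'},\qquad\text{and}\qquad
K_w\subsetneq K_{w'}\ \Longrightarrow\ c_w<c_{w'}.
\end{equation}
For objects indexed by $\Sigma$, the subscripts $1$, $2$, $12$, $21$ stand for
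$111\cdots$, $222\cdots$, $1222\cdots$, $2111\cdots$. Thus $K_j$ is the filled
Julia set of $h_j$, $K_{12}=h_1^{-1}(K_2)$ and $K_{21}=h_2^{-1}(K_1)$. Letting
$z\to\infty$ in $d_j(g_{jw}-g_j)=(g_w-g_j)\circ h_j$ gives
$c_{jw}-c_j=(c_w-c_j)/d_j$. Therefore
\begin{equation}\label{cap}
c_{21}-c_{12}=\Big(1-\frac1{d_1}-\frac1{d_2}\Big)(c_2-c_1).
\end{equation}

An open disc misses $J_w$ exactly when $g_w$ is harmonic on it, by the minimum
principle. This is a closed condition on $w$. Hence
\begin{equation}\label{lsc}
\text{an open disc which meets $J_w$ meets $J_{w'}$ for all $w'$ near $w$.}
\end{equation}
Finally, the closure of $\bigcup_wJ_w$ is a backward invariant subset of $J$, so
it equals $J$ by Montel's theorem. Since polynomials are open maps,
\begin{equation}\label{dense}
h_u^{-1}(J)=\overline{\textstyle\bigcup_wJ_{uw}}\quad\text{for every word $u$},
\qquad\text{and so}\qquad J=h_1^{-1}(J)\cup h_2^{-1}(J).
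\end{equation}
In the same way, $\bigcup_uh_u^{-1}(J_1)$ is dense in $J$.

\subsection{Proof of statement \ref{s2} in Theorem \ref{main}}

In this subsection $h\in\cD\cap\cB$, and hyperbolicity is not assumed.

\begin{lem}\label{sep}
We have $h_1^{-1}(J)\cap h_2^{-1}(J)=\emptyset$, and the sets $J_w$ are pairwise
disjoint.
\end{lem}
\begin{proof}
Take a non-constant continuous function $\chi:J\to\{0,1\}$. It is constant on
each $J_w$. By \eqref{lsc} its value there is a locally constant function of
$w$, so it depends only on $w|n$ for some $n$. Take $n$ minimal. By
\eqref{dense}, $\chi$ is constant on $h_u^{-1}(J)$ whenever $|u|=n$, and in
particular $n\geq1$. By minimality there is a word $v$ of length $n-1$ such that
$\chi$ takes different values on $h_v^{-1}(h_1^{-1}(J))$ and
$h_v^{-1}(h_2^{-1}(J))$. As $h_v$ is surjective, $h_1^{-1}(J)$ and $h_2^{-1}(J)$
are disjoint. Pulling them back by the longest common prefix of $w\neq w'$ shows
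that $J_w\cap J_{w'}=\emptyset$.
\end{proof}

\begin{prop}\label{nest}
We have $1/d_1+1/d_2<1$ and, after interchanging $h_1$ and $h_2$ if necessary,
\begin{equation}\label{chain}
K_1\subset K_{12}\subset K_{21}\subset K_2 .
\end{equation}
Moreover, each of these sets lies in the interior of the next.
\end{prop}
\begin{proof}
Let $w\neq w'$. The set $K_w\cap K_{w'}$ contains $P^*$, so it has a boundary
point. We may assume that this point lies on $J_w$. Then the connected set $J_w$
meets $K_{w'}$ and misses $\partial K_{w'}$, so $J_w\subset\inte K_{w'}$. Since
$\CC\setminus K_{w'}$ is connected, $K_w\subset\inte K_{w'}$. Thus any two of the
sets $K_w$ are strictly nested. By \eqref{mono}, the numbers $c_w$ are distinct
and determine the order of nesting.

Label the maps so that $c_1<c_2$. Then $K_1\subset\inte K_2$, and pulling back
gives $K_1\subset\inte K_{12}$ and $K_{21}\subset\inte K_2$. In \eqref{cap} the
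right side is non-negative and the left side is non-zero. Hence
$1/d_1+1/d_2<1$ and $c_{12}<c_{21}$, which gives $K_{12}\subset\inte K_{21}$.
\end{proof}

Whenever \eqref{chain} holds, we put $U=(\inte K_2)\setminus K_1$. Then
\begin{equation}\label{osc}
h_1^{-1}(U)=(\inte K_{12})\setminus K_1\quad\text{and}\quad
h_2^{-1}(U)=(\inte K_2)\setminus K_{21}\quad\text{are disjoint subsets of }U.
\end{equation}

\begin{lem}
Statement \ref{s2} of Theorem \ref{main} is true.
\end{lem}
\begin{proof}
The set $U$ contains $J_{12}$, so \eqref{osc} is the open set condition. It
remains to prove that
\begin{equation}\label{itin}
J_w=\bigcap_{n\geq0}h_{w|n}^{-1}(J).
\end{equation}
Indeed, \eqref{itin} and \eqref{dense} give $J=\bigcup_wJ_w$. Also \eqref{itin}
shows that $\{(w,z)\mid z\in J_w\}$ is closed, and together with \eqref{lsc}
this is continuity in the Hausdorff metric.

The inclusion $\subset$ is clear. Suppose that $z_n=h_{w|n}(z)\in J$ for all
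$n$. By \eqref{chain}, $K_1$ is forward invariant under $G$, so $J$ misses
$\inte K_1$. If $w$ ends in $111\cdots$, then $z_n\in K_1\cap J=J_1$ for large
$n$, and $z\in J_w$.

Otherwise $w_{n+1}=2$ for infinitely many $n$. For these $n$, the point $z_n$
lies in the compact set $h_2^{-1}(J)$. This set misses $\inte K_{21}$, hence
$K_{12}$. In particular the whole orbit lies in $\CC\setminus K_1$, which
contains no critical values. Write $\rho$ for hyperbolic densities. In the
hyperbolic metric of $\CC\setminus K_1$, the map $h_1$ is a local isometry, while
$h_2$ expands by the factor
\[
\rho_{\CC\setminus K_{21}}/\rho_{\CC\setminus K_1}\ \geq\
\rho_{\CC\setminus K_{12}}/\rho_{\CC\setminus K_1}.
\]
The right side has a minimum greater than $1$ on $h_2^{-1}(J)$. Therefore
$|h_{w|n}'(z)|\to\infty$ along the chosen $n$. By Cauchy's estimate
$z\notin\inte K_w$. Since $z\in K_w$, we get $z\in J_w$.
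\end{proof}

\subsection{Proof of statement \ref{s1} in Theorem \ref{main}}

From now on $h\in\cB\cap\cH$. Let $\hat K=\bigcap_wK_w$ be the set of points with
bounded $G$-orbit. It is polynomially convex, and its interior is forward
invariant and misses $J$. Since $P^*\subset\hat K\cap F(G)$, equicontinuity gives
$P^*\subset\inte\hat K$.

Let $E$ be the union of $P^*$ and the bounded components of its complement. We
make one exception. If $P^*$ is a single point $b$, then
$h_j(z)=b+a_j(z-b)^{d_j}$, and we let $E$ be a small closed disc about $b$. In
both cases $E$ is compact and forward invariant,
$P^*\subset E\subset\inte\hat K$, and $\Omega=\CC\setminus E$ is a hyperbolic
domain containing $J$.

\begin{lem}\label{trap}
There is a compact set $X$ with
$\overline{D(0,R)}\setminus\inte\hat K\subset X\subset\Omega$ such that the
following hold.
\begin{itemize}
\item[\rm(a)] Every pair $f$ near $h$ lies in $\cB\cap\cH$ and satisfies
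$f_j^{-1}(X)\subset X$ and $X\cap P(\langle f_1,f_2\rangle)=\emptyset$.
\item[\rm(b)] There is a $\lambda>1$ such that
$|h_u'(y)|\geq C^{-1}\lambda^{|u|}$ whenever $h_u(y)\in X$.
\item[\rm(c)] $\max_E|h_u'|\to0$ as $|u|\to\infty$.
\end{itemize}
\end{lem}
\begin{proof}
The map $h_j:h_j^{-1}(\Omega)\to\Omega$ is a covering, and
$h_j^{-1}(\Omega)\subset\Omega$. The inclusion is proper, since otherwise
Montel's theorem would put $\Omega$ in the Fatou set of $h_j$. So $h_j$ strictly
expands the hyperbolic metric of $\Omega$ at each point of $h_j^{-1}(\Omega)$.

Let $Y$ be the set of points of $\Omega$ at hyperbolic distance at most $1$ from
the backward invariant set $\CC\setminus\inte\hat K$. It is closed in $\CC$,
because the metric is complete. Lifting shortest paths shows that
$h_j^{-1}(Y)\subset\inte Y$. Thus the bounded open set $W=\CC\setminus Y$
contains $E$ and satisfies $h_j(\overline W)\subset W$. Put
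$X=\overline{D(0,R)}\setminus W$.

For $f$ near $h$, the set $W$ still contains $f_j(\overline W)$ and the finite
critical values of $f_j$. Hence $P^*(\langle f_1,f_2\rangle)$ is a compact subset
of $W$, and $W\subset F(\langle f_1,f_2\rangle)$. This gives (a). The expansion
is uniform on the compact sets $h_j^{-1}(X)\subset X$, which gives (b). Finally,
$h_j$ maps no component of $W$ onto a component of $W$, so it strictly contracts
their hyperbolic metrics. The contraction is uniform on the compact invariant
set $E$, which gives (c).
\end{proof}

\begin{prop}\label{limit}
Let $h\in\overline{\cD}\cap\cB\cap\cH$. Then $(d_1,d_2)\neq(2,2)$, and
\eqref{chain} holds after relabeling. If $h\notin\cQ$, then $c_1<c_2$, the open
set
\[
V=(\inte K_{21})\setminus K_{12}\ \subset\ U\cap X
\]
is non-empty, and the sets $h_u^{-1}(V)$, where $u$ runs over all words, are
pairwise disjoint.
\end{prop}
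\begin{proof}
By Lemma~\ref{trap}(a), $h$ is a limit of pairs $f\in\cD\cap\cB\cap\cH$. After
relabeling and passing to a subsequence, they all satisfy \eqref{chain}. By
\eqref{mono} this says $g_1\geq g_{12}\geq g_{21}\geq g_2$, so it passes to the
limit. The condition $1/d_1+1/d_2<1$ does too.

We check that $J_2$ is a quasicircle. By (A) and (B) it is enough to see that
$\inte K_2$ is connected for each approximating pair $f$. For such a pair, let
$O$ be the component of $\inte K_2$ containing the continuum
$f_2^{-1}(K_1)\supset K_1$. Every component of $f_2^{-1}(O)$ is mapped onto $O$,
so it meets $f_2^{-1}(K_1)$. Hence $f_2^{-1}(O)=O$. As $f_2$ is hyperbolic, every
point of $\inte K_2$ is attracted to a cycle in $P^*\subset O$. So
$\inte K_2=O$.

We return to $h$ and assume $h\notin\cQ$. Then $K_1\neq K_2$. By \eqref{mono} and
\eqref{cap}, $c_1<c_2$ and $c_{12}<c_{21}$, so $K_{12}\neq K_{21}$. The set
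$\inte K_1$ is non-empty and completely invariant under $h_1$, so it is dense in
$K_1$. Hence $\inte K_{21}$ is dense in $K_{21}$, and $V\neq\emptyset$. Clearly
$V\subset U\subset D(0,R)\setminus\hat K\subset X$.

By \eqref{osc}, the sets $V$, $h_1^{-1}(U)$ and $h_2^{-1}(U)$ are disjoint, and
$h_u^{-1}(V)\subset h_j^{-1}(U)$ if $u$ begins with $j$. So
$h_u^{-1}(V)\cap h_v^{-1}(V)=\emptyset$ for distinct words $u,v$ with no common
first letter. The general case follows by pulling back by the common prefix.
\end{proof}

In particular $U\neq\emptyset$ when $h\notin\cQ$, so \eqref{osc} proves
statement~\ref{s1}.

\subsection{Proofs of statements \ref{s3} and \ref{s5} in Theorem \ref{main}}

Lemmas~\ref{pressure}--\ref{wander} apply to every $h\in\cB\cap\cH$. We write
$\delta=\delta_h$, and for $z\in\CC\setminus P^*$ we put
\[
Z_n(z,t)=\sum_{|u|=n}\ \sum_{h_u(y)=z}|h_u'(y)|^{-t}.
\]
The preimages of $z$ form a bounded set, so using Euclidean derivatives changes
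the terms only by bounded factors. Fix $b\in P^*$. For $z\in\Omega$, every branch
$\phi$ of $h_u^{-1}$ on $D(z,\dist(z,E))$ is univalent and omits $b$. Koebe's
theorems give
\begin{equation}\label{koebe}
\Big|\frac{\phi''(z)}{\phi'(z)}\Big|\leq\frac4{\dist(z,E)},\qquad
\Big|\frac{\phi'(z)}{\phi(z)-b}\Big|\leq\frac4{\dist(z,E)}.
\end{equation}

\begin{lem}\label{pressure}
For $z\in\CC\setminus P^*$ and $t\geq0$ we have $\frac1n\log Z_n(z,t)\to p(t)$.
The function $p$ is strictly decreasing, and hence $Z_h(z)=\delta$.
\end{lem}
\begin{proof}
As $X$ is backward invariant, $\max_XZ_n(\cdot,t)$ is submultiplicative in $n$,
so it has an exponential growth rate $q(t)$. By Lemma~\ref{trap}(b), $q$ is
strictly decreasing. Since $\Omega$ is connected, \eqref{koebe} shows that
$Z_n(z,t)$ has the rate $q(t)$ for every $z\in\Omega$.

Let $z\in E\setminus P^*$. The inverse branches near $z$ are uniformly bounded,
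so $|h_u'|$ is bounded below on $h_u^{-1}(z)$, uniformly in $u$. By
Lemma~\ref{trap}(c), there is an $m$ with $h_u^{-1}(z)\subset\Omega$ for $|u|=m$.
Then $Z_{m+n}(z,t)$ is a fixed positive combination of finitely many $Z_n(y,t)$
with $y\in\Omega$, so the rate is again $q(t)$.

To see that $q=p$, we use the definitions of pressure by separated and by
spanning sets \cite[Chapter 9]{W}. The compact set
$J(\tilde h)\subset\Sigma\times J$ is completely invariant, and the partition sum
over $\tilde h^{-n}(w,z)$ is $Z_n(z,t)$, up to a bounded factor. As $\tilde h$ is
locally injective on $J(\tilde h)$, the set $\tilde h^{-n}(w,z)$ is
$(n,\epsilon_0)$-separated for a fixed $\epsilon_0>0$. So $q\leq p$. The inverse
branches have uniformly bounded derivatives near $J$, so the $n$-th preimage of
a finite $\epsilon$-net in $J(\tilde h)$ is $(n,C\epsilon)$-spanning for small
$\epsilon$. So $p\leq q$.
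\end{proof}

\begin{lem}\label{blow}
There is a constant $C$ such that, for all $x\in J$ and $0<r<1$, some word $u$
and some disc $B\subset D(x,r)$ satisfy $h_u(B)\supset X$ and $|h_u'|\leq C/r$ on
$B$.
\end{lem}
\begin{proof}
Let $\eta=\min\{1,\dist(J,E)\}$. By \eqref{dense}, $x$ has a forward orbit which
stays in $J$. By Lemma~\ref{trap}(b), there is a first word $v$ along this orbit
with $|h_v'(x)|\geq1/r$. Then $|h_v'(x)|\leq C/r$. The one-quarter theorem,
applied to the inverse branch on $D(h_v(x),\eta)$, shows that $h_v$ is univalent
on $D(x,\eta/(4|h_v'(x)|))$. Let $B$ be the concentric disc of half this radius.
By Koebe's theorems, $|h_v'|\leq12|h_v'(x)|$ on $B$ and
\[
D(h_v(x),\eta/32)\subset h_v(B)\subset D(h_v(x),\eta).
\]

An open set which meets $J$ has an image which meets $J_1$. A further image under
an iterate of $h_1$ covers $X$, because $X$ is compact and contains no
exceptional point of $h_1$. Apply this to finitely many discs of radius
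$\eta/64$ which meet $J$ and cover it. We obtain a finite subset of $G$,
independent of $x$ and $r$, one of whose elements maps $D(h_v(x),\eta/32)$ over
$X$. Composing $h_v$ with this element gives $h_u$.
\end{proof}

\begin{lem}\label{dims}
We have $\dim_HJ=\udim J\leq\delta$.
\end{lem}
\begin{proof}
Let $x_1,\dots,x_N\in J$ be $3r$-separated, with $N=N(r)$ maximal, and apply
Lemma~\ref{blow} at each $x_i$. Fix $z_0\in X$. Each $D(x_i,r)$ contains a
preimage of $z_0$ at which the derivative is at most $C/r$. So
$N(r)(r/C)^t\leq\sum_nZ_n(z_0,t)<\infty$ for $t>\delta$. Hence
$\udim J\leq\delta$.

Since $J\subset X$ is backward invariant, choosing preimages in the discs $B$
also gives maps $\phi_i:J\to J\cap D(x_i,r)$, not necessarily continuous, with
$|\phi_i(z)-\phi_i(z')|\geq(r/C)|z-z'|$. Let $\mu$ be a weak limit point, as
$k\to\infty$, of the uniform measures on the $N^k$ points
$\phi_{i_1}\circ\cdots\circ\phi_{i_k}(x_1)$. Two such points are at least
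$(r/C)^m$ apart if their first $m$ indices do not all agree. So an open set of
diameter less than $(r/C)^m$ has measure at most $N^{-m}$. The mass distribution
principle gives $\dim_HJ\geq\log N(r)/\log(C/r)$. Letting $r\to0$ gives
$\dim_HJ\geq\udim J$, and the reverse inequality always holds.
\end{proof}

\begin{lem}\label{wander}
Let $\Delta=D(z_0,4a)$ be a disc in $X$.
\begin{itemize}
\item[\rm(a)] If every $h_u^{-1}(\Delta)$ misses $J$, then $J$ is porous and
$\udim J<2$.
\item[\rm(b)] If the sets $h_u^{-1}(\Delta)$ are pairwise disjoint, then they all
miss $J$, and $\delta\leq\udim J$.
\end{itemize}
\end{lem}
\begin{proof}
For $h_u(y)=z_0$ put $r_{u,y}=1/|h_u'(y)|$. By the one-quarter theorem,
\begin{equation}\label{discs}
D(y,ar_{u,y})\subset\phi(\Delta),\quad
\text{where $\phi$ is the branch of $h_u^{-1}$ with $\phi(z_0)=y$.}
\end{equation}

(a) By Lemma~\ref{blow}, each $D(x,r)$ with $x\in J$ and $r<1$ contains such a
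point $y$ with $r_{u,y}\geq r/C$. So \eqref{discs} gives porosity. Consequently,
for some integer $k$, whenever a small square is cut into $k^2$ equal squares,
one of them misses $J$. Thus $\udim J\leq\log(k^2-1)/\log k<2$.

(b) Suppose that $h_v^{-1}(\Delta)$ contains a point $x\in J$. For small $r$ we
have $h_v(D(x,r))\subsetneq\Delta$. The word $u$ of Lemma~\ref{blow} then differs
from $v$, and $h_u^{-1}(\Delta)$ meets $h_v^{-1}(\Delta)$. This is a
contradiction.

Next, join $z_0$ to $J$ by a smooth path in $\Omega$. Its lift by $h_u$ starting
at $y$ ends in $J$, and has length at most $Cr_{u,y}$ by \eqref{koebe}. So the
discs in \eqref{discs} with $r/2<r_{u,y}\leq r$ lie in the $Cr$-neighborhood of
$J$. For $s>\udim J$, this neighborhood has area $O(r^{2-s})$. The discs are
pairwise disjoint, so there are $O(r^{-s})$ of them. The numbers $r_{u,y}$ are
bounded, and summing over dyadic $r$ gives $\sum r_{u,y}^t<\infty$ for $t>s$.
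Hence $\delta=Z_h(z_0)\leq\udim J$.
\end{proof}

\begin{lem}
Statements \ref{s3} and \ref{s5} of Theorem \ref{main} are true. Moreover, for
$h\in(\overline{\cD}\cap\cB\cap\cH)\setminus\cQ$ and $z\notin P(G)$,
\begin{equation}\label{bowen}
\dim_HJ=\udim J=\delta=Z_h(z)<2 .
\end{equation}
\end{lem}
\begin{proof}
Let $h\in\overline{\cD}\cap\cB\cap\cH$. If $h\in\cQ$, then $J=J_1=J_2$ is
completely invariant, and Lemma~\ref{wander}(a) applies to any disc in
$D(0,R)\setminus K_1$. If $h\notin\cQ$, then by Proposition~\ref{limit} both
parts of Lemma~\ref{wander} apply to any disc in $V$. With Lemmas~\ref{pressure}
and \ref{dims}, this gives statement~\ref{s3} and \eqref{bowen}.

For statement~\ref{s5}, choose $t\in(\delta,2)$, and then $n$ with
$\max_XZ_n(\cdot,t)<1$. By Lemma~\ref{trap}(a) and continuity, the same
inequality holds for every $f$ near $h$. Since $X$ is backward invariant for $f$,
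submultiplicativity shows that the series $\sum_mZ_m(z,t)$ for $f$ converges on
$X$. Lemma~\ref{pressure}, applied to $f$, gives $\delta_f\leq t$. The remaining
relations are Lemmas~\ref{pressure} and \ref{dims} for $f$.
\end{proof}

\subsection{Proof of statement \ref{s4} in Theorem \ref{main}}

Let $\psi_w:\{|\zeta|>1\}\to\CC\setminus K_w$ be the conformal map with
$\psi_w(\zeta)\sim e^{c_w}\zeta$ at $\infty$. Then
$g_w(\psi_w(\zeta))=\log|\zeta|$. The maps $\psi_w$ form a normal family, so this
identity shows that they depend continuously on $w$. It also gives
\begin{equation}\label{bott}
h_j(\psi_{jw}(\xi))=\psi_w(\theta_j\xi^{d_j})
\quad\text{for constants $\theta_j$ with }|\theta_j|=1 .
\end{equation}

\begin{prop}\label{means}
Let $h\in\cB\cap\cH$ and $\Lambda=d_1^{1-\delta}+d_2^{1-\delta}$. Then
$\Lambda\leq1$. If $\Lambda=1$ and $c_1<c_2$, then there is a $\beta\in\CC$ such
that $h_j(z)=\beta+a_j(z-\beta)^{d_j}$ for $j=1,2$.
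\end{prop}
\begin{proof}
For $z\in\Omega$ and $|\zeta|>1$, put
\[
S_n(z)=\sum_{|u|=n}\ \sum_{h_u(y)=z}|(y-b)h_u'(y)|^{-\delta},\qquad
T_{n,w}(\zeta)=S_n(\psi_w(\zeta))\,|\zeta\psi_w'(\zeta)|^{\delta}.
\]
Locally, $T_{n,w}$ is a finite sum of exponentials of harmonic functions, so
$\log T_{n,w}$ and $T_{n,w}$ are subharmonic. As $z\to\infty$ we have
$(y-b)h_u'(y)\sim(\deg h_u)z$. So $T_{n,w}$ is bounded near $\infty$ and extends
subharmonically there. Its mean $m_n(w,r)$ on the circle $|\zeta|=r$ is therefore
non-increasing in $r$.

By the chain rule,
$S_{n+1}(z)=\sum_j\sum_{h_j(y)=z}|h_j'(y)|^{-\delta}S_n(y)$. Using the derivative
of \eqref{bott}, we obtain
\[
T_{n+1,w}(\zeta)=\sum_jd_j^{-\delta}\sum_{\theta_j\xi^{d_j}=\zeta}T_{n,jw}(\xi),
\qquad\text{so}\qquad
m_{n+1}(w,r)=\sum_jd_j^{1-\delta}\,m_n(jw,r^{1/d_j}).
\]
Let $\nu$ be the Bernoulli measure on $\Sigma$ with weights
$d_j^{1-\delta}/\Lambda$, and put $M_n(r)=\int m_n(w,r)\,d\nu(w)$. Since
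$4^{1/d_j}\leq2$,
\begin{equation}\label{key}
M_{n+1}(4)\ \geq\ \Lambda M_n(2)\ \geq\ \Lambda M_n(4).
\end{equation}
By \eqref{koebe}, $|\nabla\log S_n(z)|\leq8\delta/\dist(z,E)$. The points
$\psi_w(\zeta)$ with $|\zeta|=4$ form a compact subset of $\Omega$. Hence, for a
fixed $z_0\in X$, the numbers $M_n(4)$, $S_n(z_0)$ and $Z_n(z_0,\delta)$ agree up
to factors bounded independently of $n$. By Lemma~\ref{pressure},
$M_n(4)^{1/n}\to1$. So \eqref{key} gives $\Lambda\leq1$.

Now suppose that $\Lambda=1$ and $c_1<c_2$.

\medskip
\noindent{\bf Claim.} $\psi_2(\zeta)=\psi_1(e^{c_2-c_1}\zeta)$.
\medskip

By \eqref{key} and $M_n(4)^{1/n}\to1$, we have $M_n(2)/M_n(4)\to1$ along a
subsequence. By the gradient bound we may assume that, along it, $S_n/M_n(4)$
converges locally uniformly on $\Omega$ to a positive continuous function $S$.
Put $T_w(\zeta)=S(\psi_w(\zeta))|\zeta\psi_w'(\zeta)|^\delta$. Then $\log T_w$ is
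subharmonic. By the maximum principle for the $T_{n,w}$, the function $T_w$ is
bounded near $\infty$, so it extends subharmonically there.

The mean of $T_w$ on $|\zeta|=2$ minus its mean on $|\zeta|=4$ is non-negative
and continuous in $w$, and its $\nu$-integral is zero. Since $\nu$ has full
support, it vanishes for every $w$. Thus $T_w$ agrees on $|\zeta|=4$ with its
Poisson majorant in the disc $\{|\zeta|>2\}\cup\{\infty\}$, and so it is harmonic
in that disc. The Laplacian of $\log T_w$ there is $-|\nabla T_w|^2/T_w^2$, which
must be non-negative. Hence $T_w$ is constant on $|\zeta|>2$.

Write $\Phi_w=\psi_w^{-1}$. We have shown that, near $\infty$, the function $S$
is a constant multiple of $|\Phi_w'/\Phi_w|^\delta$ for every $w$. So the
quotient of $\Phi_1'/\Phi_1$ by $\Phi_2'/\Phi_2$ has constant modulus. It is
holomorphic and tends to $1$ at $\infty$, so it equals $1$. Therefore
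$\Phi_1/\Phi_2$ is the constant $e^{c_2-c_1}$, and the claim follows.

By the claim, $\psi_2$ extends univalently to $|\zeta|>e^{c_1-c_2}$. Write
$\psi_2(\zeta)=e^{c_2}\zeta+\beta+\sum_{k\geq1}b_k\zeta^{-k}$, and fix
$r\in(e^{c_1-c_2},1)$. By univalence, $\psi_2$ maps the circle $|\zeta|=r$ into
$K_2$, so $|h_2^n\circ\psi_2|\leq R$ on this circle. By \eqref{bott}, the
coefficient of $\zeta^{-kd_2^n}$ in the Laurent series of $h_2^n\circ\psi_2$ has
modulus $|b_k|$. Cauchy's estimate gives $|b_k|\leq Rr^{kd_2^n}$ for all $n$, so
$b_k=0$. Thus $\psi_j(\zeta)=e^{c_j}\zeta+\beta$ for both $j$, and \eqref{bott}
gives the stated form of $h_j$.
\end{proof}

\begin{lem}
Statement \ref{s4} of Theorem \ref{main} is true.
\end{lem}
\begin{proof}
The equalities are \eqref{bowen}, and the first inequality holds because
$d_j<d_1+d_2$. Put $\alpha_j=d_j/(d_1+d_2)$. By Proposition~\ref{means} and the
convexity of the exponential function,
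\[
1\ \geq\ \Lambda=(d_1+d_2)\sum_j\alpha_jd_j^{-\delta}
\ \geq\ (d_1+d_2)\exp\Big(-\delta\sum_j\alpha_j\log d_j\Big).
\]
This is the second inequality. If it is an equality, then $\Lambda=1$ and, by
strict convexity, $d_1=d_2=d$. By Proposition~\ref{limit} we have $d\geq3$ and,
after relabeling, $c_1<c_2$. Proposition~\ref{means} then shows that one
translation conjugates both $h_j$ to $a_jz^d$. Now $K_{12}$ and $K_{21}$ are
concentric discs, so $V$ is an annulus separating $J_1$ from $J_2$. It misses $J$
by Lemma~\ref{wander}(b). Hence $h\in\cD$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\end{document}
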